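\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}[defn]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Fmu}{\mathcal{F}_\mu}
\newcommand{\Kmu}{\mathcal{K}_\mu}
\newcommand{\smu}{s_{\mu,\epsilon}}
\newcommand{\tmu}{\tau_{\mu,\epsilon}}
\newcommand{\pch}{p_{\mathrm{Ch}}}
\newcommand{\spara}[1]{\smallskip\noindent{\bf #1}}

\title{Universal Sampling with Optimal Sample Complexity\\ for Signals with Simple Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

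\begin{document}
\maketitle

\begin{abstract}
A signal on $[0,T]$ whose spectrum is constrained by a prior $\mu$ can be reconstructed from few noisy samples. Avron, Kapralov, Musco, Musco, Velingker and Zandieh showed that the samples can be placed without knowing $\mu$. Their universal method takes $O(s\log^2 s)$ samples, where $s$ is the statistical dimension of $\mu$.

We remove both logarithms. For each $k$ we construct one random set of $O(k)$ points from which, under every prior, the signal can be reconstructed with error within a constant factor of the best worst-case error of $k$-dimensional approximation. This gives $O(s)$ universal samples. Up to constant factors in the number of samples and in the accuracy, it matches for every prior the lower bound for adaptive algorithms that know $\mu$.

We also prove that the leverage function of every prior is at most $O(s)$ times the Chebyshev density. Hence kernel ridge regression on $O(s\log s)$ independent Chebyshev points gives an efficient universal method, and the total leverage of $k$-sparse Fourier signals is $O(k)$ rather than $O(k\log k)$. Both results come from a one-sided filter that suppresses the prior and whose phase we control with Hardy space methods.
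\end{abstract}

\section{Introduction}

Suppose that we may evaluate a noisy copy of a signal $y$ at times of our choice in $[0,T]$, and want to approximate $y$ on the whole interval. We know that $y$ has simple Fourier structure, described by a probability measure $\mu$ on frequencies. Bandlimited, multiband and Fourier-sparse signals are of this kind, as are the signals in Gaussian process regression with a stationary kernel. Two questions arise:
\begin{enumerate}
\item How many samples are needed for a given $\mu$?
\item How many more are needed if the sample times must be fixed before $\mu$ is known?
\end{enumerate}

\subsection{Universal sampling and its overhead}

Avron et al.\ \cite{AKM} answered both questions up to logarithmic factors, in terms of a statistical dimension $s$. They proved that $O(s\log s)$ samples suffice if the times may depend on $\mu$, and that $O(s\log^2 s)$ suffice if they may not. For times that depend on $\mu$, the logarithm has since been removed by general results on least squares \cite{CP,CD}. Those methods select points from the subspace to be fitted, so they are not universal.

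To our knowledge, $O(s\log^2 s)$ has remained the best universal bound. Its two logarithms have different sources. One comes from the bound $s/\min(t,T-t)$ on the leverage function, which is not integrable. The other comes from matrix concentration for independent samples.

\subsection{Our contributions}

\begin{enumerate}
\item We show that universality costs only constant factors. A union of randomly dilated and shifted grids solves the reconstruction problem with $O(s)$ samples for every prior. In fact $s$ can be replaced by an eigenvalue count, which is sometimes much smaller and is also a lower bound. See Theorem~\ref{thm:main}.
\item We bound the leverage function of every prior by $O(s)$ times the Chebyshev density. See Theorem~\ref{thm:lev}.
\item We deduce that the efficient algorithm of \cite{AKM} needs only $O(s\log s)$ samples, drawn from that single density. See Theorem~\ref{thm:alg}.
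\end{enumerate}

\section{Formal statement of results}

We use the model of \cite{AKM}. For a probability measure $\mu$ on $\RR$ and $x\in L_2(\mu)$, write
\[
[\Fmu^*x](t)=\int_\RR x(\xi)e^{2\pi\ii\xi t}\,d\mu(\xi),\qquad
\norm{x}_\mu^2=\int_\RR|x|^2\,d\mu,\qquad
\norm{z}_T^2=\frac1T\int_0^T|z(t)|^2\,dt .
\]

\begin{problem}\label{prob}
The prior $\mu$ and an accuracy $\epsilon>0$ are given. The signal is $y=\Fmu^*x$ for an unknown $x\in L_2(\mu)$. The noise $n$ is an arbitrary square integrable Borel function on $[0,T]$, fixed before any random choices are made. From values of $y+n$, find $\tilde y$ with
\[
\norm{y-\tilde y}_T^2\le\epsilon\norm{x}_\mu^2+C\norm{n}_T^2,
\]
where $C$ is an absolute constant.
\end{problem}

\subsection{Sample complexity}

Let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of $\Kmu=\Fmu^*\Fmu$. They sum to $1$. The \emph{statistical dimension} and the \emph{eigenvalue count} are
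\[
\smu=\sum_i\frac{\lambda_i}{\lambda_i+\epsilon},\qquad n_{\mu,\epsilon}=\#\{i:\lambda_i\ge\epsilon\}.
\]
Comparing terms gives
\begin{equation}\label{eq:basic}
n_{\mu,\epsilon}\le2\smu,\qquad\sum_{\lambda_i<\epsilon}\lambda_i\le2\epsilon\smu,\qquad s_{\mu,\epsilon/c}\le c\,\smu\quad(c\ge1).
\end{equation}
The best $k$-dimensional subspace approximates the class $\{\Fmu^*x:\norm{x}_\mu\le1\}$ with worst-case squared error $\lambda_{k+1}$. Our main result attains this error from $O(k)$ universal samples.

\begin{theorem}[Main result, optimal universal sampling]\label{thm:main}
There is an absolute constant $C$ with the following property. For each integer $k\ge1$ there is a random set $\Gamma\subset[0,T]$ of at most $Ck$ points, whose distribution depends only on $k$ and $T$. For every prior $\mu$ there is a reconstruction $\tilde y$, linear in the values of $y+n$ on $\Gamma$, such that for every $x$ and $n$, with probability at least $99/100$,
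\[
\norm{y-\tilde y}_T^2\le C\lambda_{k+1}\norm{x}_\mu^2+C\norm{n}_T^2 .
\]
In particular, $\Gamma$ solves Problem~\ref{prob} for every $\mu$ and $\epsilon$ with $n_{\mu,\epsilon/C}\le k$. By \eqref{eq:basic}, $O(\smu)$ universal samples suffice.
\end{theorem}

If $n_{\mu,\epsilon}=0$, then $\tilde y=0$ solves the problem with no samples. Every algorithm needs $\Omega(n_{\mu,72\epsilon})$ samples, so Theorem~\ref{thm:main} is optimal for each prior up to its constants (Section~\ref{sec:lb}). Table~\ref{tab} compares it with earlier bounds.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Source & Samples & Sample times\\
\midrule
\cite[Theorem 1]{AKM} & $O(\smu\log\smu)$ & depend on $\mu$\\
\cite{CP,CD} & $O(n_{\mu,\epsilon/C})$ & depend on $\mu$\\
\cite[Theorems 2 and 3]{AKM} & $O(\smu\log^2\smu)$ & universal, independent\\
Theorem~\ref{thm:alg} & $O(\smu\log\smu)$ & universal, independent\\
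Theorem~\ref{thm:main} & $O(n_{\mu,\epsilon/C})\le O(\smu)$ & universal\\
\bottomrule
\end{tabular}
\caption{Upper bounds for Problem~\ref{prob}.}\label{tab}
\end{table}

Our second result concerns the \emph{ridge leverage function} and the \emph{Chebyshev density},
\[
\tmu(t)=\frac1T\sup_{x\ne0}\frac{|[\Fmu^*x](t)|^2}{\norm{\Fmu^*x}_T^2+\epsilon\norm{x}_\mu^2},\qquad
\pch(t)=\frac1{\pi\sqrt{t(T-t)}} .
\]

\begin{theorem}[Main result, leverage bound]\label{thm:lev}
For every $\mu$, every $\epsilon>0$ and every $0<t<T$,
\[
\tmu(t)\le C\,\smu\,\pch(t).
\]
Also, every $f(t)=\sum_{j=1}^kc_je^{2\pi\ii\xi_jt}$ with real frequencies satisfies $|f(t)|^2\le CkT\,\pch(t)\norm{f}_T^2$.
\end{theorem}

Since $\tmu$ integrates to $\smu$ \cite[Theorem 5]{AKM}, the first bound loses only a constant factor in total mass. The second is attained up to a constant whenever $\min(t,T-t)\ge T/k^2$, because polynomials of degree less than $k$ are limits of $k$-sparse signals and attain it \cite{Nev}.

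For sparse signals the two theorems also give a relative error guarantee. It needs no gap between the frequencies and no bound on their size.

\begin{corollary}[Frequency-blind regression]\label{cor}
For $k\ge1$ and $0<\delta\le1$ there is a random set of $O(k/\delta)$ points, with distribution depending only on $k,\delta,T$, that has the following property. For any span $V$ of $k$ given exponentials with real frequencies, and any square integrable Borel function $v$, the values of $v$ on the set determine an $\tilde f\in V$ such that, with probability at least $99/100$,
\[
\norm{v-\tilde f}_T^2\le(1+\delta)\min_{f\in V}\norm{v-f}_T^2 .
\]
\end{corollary}

\subsection{Algorithmic complexity}

The reconstruction in Theorem~\ref{thm:main} is explicit, but it integrates over frequencies and we prove no bound on its running time. With one logarithmic factor more samples, ordinary kernel ridge regression works. Suppose that the kernel $\int e^{-2\pi\ii(t_1-t_2)\xi}d\mu(\xi)$ can be evaluated in time $Z$, and let $\omega$ be the exponent of matrix multiplication.

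\begin{theorem}[Main result, algorithmic complexity]\label{thm:alg}
Let $\epsilon\le\lambda_1$ and $q\ge C\smu\log(4\smu)$. Draw $t_1,\dots,t_q$ independently from $\pch$, and let $\tilde g\in L_2(\mu)$ minimize
\[
\sum_{j=1}^q\frac{|[\Fmu^*g](t_j)-y(t_j)-n(t_j)|^2}{qT\,\pch(t_j)}+\frac\epsilon6\norm{g}_\mu^2 .
\]
Then $\tilde y=\Fmu^*\tilde g$ solves Problem~\ref{prob} with probability at least $99/100$. It can be computed in time $O(q^2Z+q^\omega)$ and evaluated at a point in time $O(qZ)$.
\end{theorem}

\subsection{Our approach}

We first build a filter $Q$ that looks only forward in time, nearly annihilates every signal allowed by $\mu$, and has modulus close to $1$ outside a set of frequencies of measure $O(k)$. Near an endpoint only a short stretch of the past is available, and we use it to undo the phase of $Q$. The key estimate says that, with a stretch of length $\ell$, this fails on a set of frequencies of measure only about $k/\sqrt\ell$. This square root produces the Chebyshev density.

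The same filter gives an operator $P$ that nearly reproduces the allowed signals and whose entries in a windowed Fourier system have total absolute mass $O(k)$. Estimating $P$ from a random grid with $B$ points creates an aliasing error. We track this error as an operator. Each new grid reduces the mass of the error operator from $M$ to about $M^2/B$. So the grids can shrink geometrically, and no matrix concentration inequality is needed.

\subsection{Roadmap}

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:filter} constructs the filter. Section~\ref{sec:lev} proves Theorems~\ref{thm:lev} and~\ref{thm:alg}. Section~\ref{sec:rec} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:lb} discusses optimality, and Section~\ref{sec:open} lists open problems. Appendix~\ref{app:prior} reviews related work and credits the ideas we borrow.

\section{Notation}\label{sec:not}

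Rescaling time and dilating $\mu$ does not change the eigenvalues, so we take $T=1$. We write $\norm{\cdot}$ for the norm of $L_2(0,1)$, and $\norm{\cdot}_p$ for the norm of $L_p(\RR)$. Elements of $L_2(0,1)$ are extended by zero. We put $e_\xi(t)=e^{2\pi\ii\xi t}$ and $\hat g(\xi)=\int g\,e_{-\xi}$, and write $z^\vee$ for the inverse transform of $z$. The letter $C$ denotes absolute constants that may change from line to line. Fix a smooth even function $\psi$, nonincreasing on $[0,\infty)$, that equals $1$ on $[-1/2,1/2]$ and vanishes outside $(-1,1)$.

\spara{Filters.} A \emph{filter} is a bounded function on $\RR$ of the form $H(\xi)=\int e^{2\pi\ii\xi u}\,dh(u)$, where $h$ is a compactly supported distribution. We call the support of $h$ the \emph{reach} of $H$. Reaches add under multiplication, and $\overline H$ has the reflected reach. The multiplier $H(D)g=(H\hat g)^\vee$ has norm $\norm{H}_\infty$ on $L_2(\RR)$ and acts by $H(D)g(t)=\int g(t+u)\,dh(u)$.

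So if the reach lies in $[a,b]$, then $H(D)g$ on an open interval $J$ depends only on the values of $g$ on $J+[a,b]$. In particular, if $y$ is the restriction of $\Fmu^*x$ to $(0,1)$, then
\begin{equation}\label{eq:local}
H(D)y=\Fmu^*(Hx)\ \text{ on }J\qquad\text{whenever }J+[a,b]\subset(0,1).
\end{equation}

\spara{Hardy space facts.} We use four standard facts about the upper half-plane; see \cite[Chapters I and II]{Gar}.
\begin{itemize}
\item[(H1)] If $f\not\equiv0$ is bounded and analytic, then $\log|f|$ is at most the Poisson integral of its boundary values.
\item[(H2)] If $L\ge0$ is integrable on $\RR$, with Poisson integral $U$, then there is an analytic function of modulus $e^{-U}$. Its boundary modulus is $e^{-L}$ almost everywhere.
\item[(H3)] A bounded analytic function equals $\int e^{2\pi\ii zu}\,dh(u)$ for a tempered distribution $h$ supported in $[0,\infty)$.
\item[(H4)] (Schwarz--Pick.) If $f$ is analytic and $|f|\le1$, then $|f(z')-f(z)|\le\frac{|z'-z|}{|z'-\bar z|}\,|1-\overline{f(z)}f(z')|$.
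\end{itemize}

\section{A one-sided filter that suppresses the prior}\label{sec:filter}

Fix $\mu$ and an integer $k\ge0$ throughout this section.

\subsection{Construction of the filter}

We begin with a two-sided filter, obtained by averaging a projection over time shifts.

\begin{lemma}[Two-sided filter]\label{lem:F}
There is a filter $F$ with reach in $[-1/16,1/16]$ such that $0\le F\le1$, $F(\xi)\to1$ as $|\xi|\to\infty$, and
\[
\int_\RR(1-F)\,d\xi\le16k,\qquad\int_\RR F\,d\mu\le16\sum_{i>k}\lambda_i,\qquad
\norm{\Fmu^*(Fx)}^2\le17\lambda_{k+1}\norm{x}_\mu^2\quad\text{for all }x.
\]
\end{lemma}

\begin{proof}
Let $J=[0,1/16]$, with Lebesgue measure, and let $\mathcal Ax$ be the restriction of $\Fmu^*x$ to $J$. Restriction is a contraction, so the $i$th singular value of $\mathcal A$ is at most $\sqrt{\lambda_i}$. Let $\Pi$ be the orthogonal projection of $L_2(J)$ onto the top $k$ left singular vectors $u_i$ of $\mathcal A$, or onto all of them if there are fewer. Define
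\[
F(\xi)=16\norm{(I-\Pi)e_\xi}_{L_2(J)}^2=1-16\sum_i|\hat u_i(\xi)|^2 .
\]
The range, limit and reach of $F$ can be read off these formulas, and Plancherel gives the first inequality. The second holds because $\int F\,d\mu$ is $16$ times the squared Hilbert--Schmidt norm of $(I-\Pi)\mathcal A$.

For the third, write $F(\xi)=16\int_J[(I-\Pi)e_\xi](a)\,e^{-2\pi\ii\xi a}\,da$. By Fubini,
\[
[\Fmu^*(Fx)](t)=16\int_Jg_{t-a}(a)\,da,\qquad\text{where }g_b=(I-\Pi)\mathcal A(e_bx).
\]
We have $\norm{g_b}_{L_2(J)}^2\le\lambda_{k+1}\norm{x}_\mu^2$ for every $b$. Cauchy--Schwarz now gives
\[
\norm{\Fmu^*(Fx)}^2\le16\int_{-1/16}^1\norm{g_b}_{L_2(J)}^2\,db\le17\lambda_{k+1}\norm{x}_\mu^2 .\qedhere
\]
\end{proof}

The function $F$ is entire and has finitely many real zeros. Put $L=-\log F\ge0$. Since $L\le2(1-F)$ wherever $L\le1$, the function $L$ is integrable. Let $U$ be its Poisson integral, and let $Q$ be the function given by (H2), so that $|Q|=e^{-U}\le1$. The function $e^{2\pi\ii z/16}F(z)$ is bounded in the upper half-plane, so (H1) gives
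\begin{equation}\label{eq:PJ}
\log|F(z)|\le\frac\pi8\operatorname{Im}z-U(z)\qquad(\operatorname{Im}z>0).
\end{equation}

\begin{lemma}[One-sided filter]\label{lem:Q}
On the real line, $Q$ is a filter with reach in $[0,1/8]$, and $|Q|=F$. For every $x$, both $\norm{\Fmu^*(Qx)}^2$ and $\norm{\Fmu^*(\overline Qx)}^2$ are at most $17\lambda_{k+1}\norm{x}_\mu^2$.
\end{lemma}

\begin{proof}
By (H3), $Q(z)=\int e^{2\pi\ii zu}dh(u)$ with $h$ supported in $[0,\infty)$. By \eqref{eq:PJ}, the function $e^{2\pi\ii z/8}F(z)^2/Q(z)$ is bounded in the upper half-plane. Its boundary values are $e^{2\pi\ii\xi/8}\overline{Q(\xi)}$. Applying (H3) to it shows that $h$ is supported in $(-\infty,1/8]$.

Thus $Q$ is entire, and $|Q|=F$ at every real point by continuity. Finally, $Qx=Fx'$ for some $x'$ with $|x'|\le|x|$, and likewise for $\overline Qx$. Lemma~\ref{lem:F} gives the bounds.
\end{proof}

\subsection{Behavior of the filter at short time scales}

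For $0<\ell\le1$ define
\[
w_\ell(\xi)=1-|Q(\xi+\ii/\ell)|^2\in[0,1].
\]
The following estimate is the source of the Chebyshev density.

\begin{lemma}[Square root bound]\label{lem:w}
For $0<\ell\le1$, $\displaystyle\int_\RR w_\ell(\xi)\,d\xi\le Ck/\sqrt\ell$.
\end{lemma}

\begin{proof}
The set $O=\{L>1\}=\{F<1/e\}$ is open and bounded. Lemma~\ref{lem:F} gives $|O|\le32k$ and $\int_{\RR\setminus O}L\le32k$.

Let $I$ be a component of $O$, with length $r$ and mass $m=\int_IL$. We claim that
\begin{equation}\label{eq:mass}
m\le Cr(1+r).
\end{equation}
Let $\xi_0$ be an endpoint of $I$, so that $\log F(\xi_0)=-1$. For $0<\theta<\pi$, all of $I$ is within distance $2r$ of $z=\xi_0+re^{\ii\theta}$. The Poisson formula therefore gives $U(z)\ge m\sin\theta/(4\pi r)$. Now $\log|F|$ is subharmonic and $|F(\bar z)|=|F(z)|$. The mean value inequality and \eqref{eq:PJ} yield
\[
-1\le\frac1\pi\int_0^\pi\Big(\frac{\pi r}8-\frac m{4\pi r}\Big)\sin\theta\,d\theta
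=\frac2\pi\Big(\frac{\pi r}8-\frac m{4\pi r}\Big),
\]
which proves \eqref{eq:mass}.

Next, $w_\ell(\xi)\le2\min\{1,U(\xi+\ii/\ell)\}$. Split $L$ into its parts on $\RR\setminus O$ and on the components of $O$. Since $\min\{1,\cdot\}$ is subadditive, we may bound the integral for each part separately. The Poisson kernel has mass $1$. So the part outside $O$ contributes at most $32k$, and a component with $r\le1$ contributes at most $m\le Cr$.

Consider a component with $r>1$. The points within distance $r/\sqrt\ell$ of it contribute at most $3r/\sqrt\ell$. At a greater distance $d$, its Poisson integral is at most $m/(\pi\ell d^2)$. These points contribute at most $2m/(\pi r\sqrt\ell)$, which is at most $Cr/\sqrt\ell$ by \eqref{eq:mass}. The lengths $r$ sum to at most $32k$, and the lemma follows.
\end{proof}

For $0<a\le4$, let $Q_a$ be the truncated filter with distribution $\psi(u/a)h(u)$. Its reach lies in $[0,a]$. The reach of $Q-Q_a$ lies in $[a/2,1/8]$, and $Q_a=Q$ if $a>1/4$.

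\begin{lemma}[Truncation]\label{lem:trunc}
We have $\norm{Q_a}_\infty\le C$. If $0<\ell\le1$ and $a,a'\in[\ell/64,4\ell]$, then on $\RR$,
\[
|Q_a-Q_{a'}|+|1-\overline{Q_a}Q_{a'}|\le Cw_\ell .
\]
\end{lemma}

\begin{proof}
Write $e^{2\pi v}\psi(v\ell/a)=\int\kappa(\eta)e^{2\pi\ii\eta v}d\eta$. Then $\int\kappa=1$, and $\int(1+\eta^2)|\kappa(\eta)|\,d\eta\le C$ uniformly for $a/\ell\in[1/64,4]$. Substituting $v=u/\ell$ gives
\[
Q_a(\xi)=\int\kappa(\eta)\,Q(z+\eta/\ell)\,d\eta,\qquad\text{where }z=\xi+\ii/\ell .
\]
Put $z'=z+\eta/\ell$ and $d=|\eta|/\sqrt{\eta^2+4}$. By (H4),
\[
|Q(z')-Q(z)|\le d\,\big(w_\ell(\xi)+|Q(z')-Q(z)|\big).
\]
Since $1/(1-d)\le(4+\eta^2)/2$, this gives $|Q(z')-Q(z)|\le(4+\eta^2)w_\ell(\xi)/2$. Integrating, $|Q_a(\xi)-Q(z)|\le Cw_\ell(\xi)$, and the same holds for $a'$. The displayed bound follows from $1-|Q(z)|^2=w_\ell(\xi)$. Taking $\ell=\min(a,1)$ shows that $\norm{Q_a}_\infty\le C$.
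\end{proof}

\section{A tight spectrum blind leverage bound}\label{sec:lev}

Multiplying $Q$ by $\overline{Q_t}$ corrects its phase while looking at most $t$ into the past. This is what is needed to estimate a signal at time $t$.

\begin{proof}[Proof of Theorem~\ref{thm:lev}]
We show that for every $k\ge0$, every $y=\Fmu^*x$ and every $0<t<1$,
\begin{equation}\label{eq:point}
|y(t)|^2\le\frac{Ck}{\sqrt{t(1-t)}}\norm{y}^2+C\norm{x}_\mu^2\sum_{i>k}\lambda_i .
\end{equation}
Suppose that $t\le1/2$. The filter $R=\overline{Q_t}Q$ has reach in $[-t,1/8]$ and satisfies $|R|\le CF$. Telescoping,
\[
1-R=(1-|Q_t|^2)-\overline{Q_t}\sum_{j\ge0:\ 2^jt\le1/4}\big(Q_{2^{j+1}t}-Q_{2^jt}\big).
\]
Lemmas~\ref{lem:w} and~\ref{lem:trunc} give $\norm{1-R}_1\le Ck\sum_{j\ge0}(2^jt)^{-1/2}\le Ck/\sqrt t$. Also $\norm{1-R}_\infty\le C$. By Plancherel, $1-R(\xi)=\int\rho(u)e^{2\pi\ii\xi u}du$ for a function $\rho$ supported in $[-t,1/8]$ with $\norm{\rho}_2^2\le Ck/\sqrt t$. Hence
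\[
y(t)=\int_{-t}^{1/8}\rho(u)y(t+u)\,du+\int_\RR R(\xi)x(\xi)e_\xi(t)\,d\mu(\xi).
\]
Apply Cauchy--Schwarz to both terms, and use $\int|R|^2d\mu\le C\int F\,d\mu\le C\sum_{i>k}\lambda_i$. This proves \eqref{eq:point} for $t\le1/2$. For $t>1/2$ use the filter $Q_{1-t}\overline Q$ in the same way.

Taking $k=n_{\mu,\epsilon}$ in \eqref{eq:point} and using \eqref{eq:basic} gives the bound on $\tmu$. For a $k$-sparse signal, take $\mu$ uniform on its frequencies. Then $\lambda_i=0$ for $i>k$, and \eqref{eq:point} is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We use \cite[Theorem 7]{AKM}, which states the following. Suppose that $\epsilon'\le\lambda_1$ and $\tau_{\mu,\epsilon'}\le\tilde s\,p$ for a probability density $p$. Draw $q=c\tilde s(\log\tilde s+1/\delta)$ independent points from $p$, where $c$ is a large absolute constant. Then kernel ridge regression with weights $1/(qTp(t_j))$ and parameter $\epsilon'$ has squared error at most $6\epsilon'\norm{x}_\mu^2+8\norm{n}_T^2$ with probability at least $1-\delta$. Apart from drawing the points, it has the running times stated in Theorem~\ref{thm:alg}.

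Take $\epsilon'=\epsilon/6$, $\delta=1/100$ and $p=\pch$. By Theorem~\ref{thm:lev} and \eqref{eq:basic}, any $\tilde s\ge C\smu$ is admissible, and $\smu\ge1/2$ because $\epsilon\le\lambda_1$. To sample from $\pch$, output $T\sin^2(\pi\theta/2)$ with $\theta$ uniform in $[0,1]$.
\end{proof}

\section{Reconstruction from a linear number of samples}\label{sec:rec}

We now prove Theorem~\ref{thm:main}. Fix $k\ge1$.

\subsection{Windowed measurements and dictionaries}

For $j\in\ZZ$ put $\ell_j=2^{-|j|}$. Define a smooth partition of unity on $(0,1)$ by
\[
\chi_j(t)=\psi(t/\ell_j)-\psi(2t/\ell_j),\qquad\chi_{-j}(t)=\chi_j(1-t)\qquad(j\ge1),
\]
and $\chi_0(t)=1-\psi(2t)-\psi(2-2t)$. Each $\chi_j$ vanishes outside an open interval $I_j$ of length at most $\ell_j$, where
\[
I_0=(1/4,3/4),\qquad I_j=(\ell_j/4,\ell_j),\qquad I_{-j}=1-I_j\qquad(j\ge1).
\]
The intervals $I_i$ and $I_j$ are disjoint if $|i-j|\ge2$. They are at distance at least $\max(\ell_i,\ell_j)/8$ if $|i-j|\ge3$. By scaling, $\norm{\widehat{\chi_j}}_1\le C$.

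Let $\Omega=\ZZ\times\RR$, with the measure $d\beta$ that equals $\ell_i^{3/4}d\xi$ on the $i$th line. For $\beta=(i,\xi)$ define the \emph{measurement}
\[
m_\beta(g)=\ell_i^{-3/8}\,\widehat{\chi_ig}(\xi),
\]
and write $m(g)$ for the function $\beta\mapsto m_\beta(g)$. By Cauchy--Schwarz, $|m_\beta(g)|\le\norm{g}$. Let $W$ be the Banach space of continuous functions on $(0,1)$ for which
\[
\norm{g}_W=\int_\Omega|m_\beta(g)|\,d\beta=\sum_i\ell_i^{3/8}\norm{\widehat{\chi_ig}}_1<\infty .
\]
Since $|\chi_ig|\le\norm{\widehat{\chi_ig}}_1$ pointwise, we have $\norm{g}\le\norm{g}_W$, and each point evaluation is continuous on $W$.

\begin{defn}[Dictionary]\label{def:dict}
A \emph{dictionary} is a Bochner integrable family $(\phi_\beta)_{\beta\in\Omega}$ in $W$. We identify it with the map $\Phi z=\int\phi_\beta z(\beta)\,d\beta$, which sends bounded measurable functions on $\Omega$ into $W$. It has \emph{mass at most $M$} if
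\begin{enumerate}
\item[(i)] $\int\norm{\phi_\beta}_W\,d\beta\le M$, and
\item[(ii)] some $\sigma\ge0$ with $\int\sigma\,d\beta\le M$ satisfies $\norm{\Phi z}^2\le\int\sigma|z|^2\,d\beta$ for all bounded $z$.
\end{enumerate}
\end{defn}

By (ii), the operator $g\mapsto\Phi m(g)$ then has norm at most $\sqrt M$ on $L_2(0,1)$.

\begin{lemma}[A dictionary for the prior]\label{lem:dict}
For every $\mu$ there is a dictionary $\Phi$ of mass at most $Ck$ such that the operator $Pg=\Phi m(g)$ satisfies
\[
\norm{g-Pg}\le C\norm{g}\quad\text{for all }g\in L_2(0,1),\qquad
\norm{y-Py}^2\le C\lambda_{k+1}\norm{x}_\mu^2\quad\text{for all }y=\Fmu^*x .
\]
\end{lemma}

\begin{proof}
Put $a_j=\ell_j/16$. For $j\ge0$ let $H_j=\overline{Q_{a_j}}$ and $R_j=H_jQ$, and for $j<0$ let $R_j=\overline{R_{-j}}$. Define
\[
Pg=\sum_{j\in\ZZ}\chi_j\cdot(1-R_j)(D)g .
\]
We give each argument for the terms $j\ge0$. For $j<0$, conjugate the filters and reflect the intervals about $1/2$.

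\spara{Approximation.} The filter $H_j$ is bounded by $C$ and has reach in $[-a_j,0]$. The sets $I_j+[-a_j,0]$, $j\ge0$, lie in $(0,3/4)$ and have bounded overlap. So for any set $\mathcal J$ of nonnegative indices and any $f\in L_2(\RR)$,
\begin{equation}\label{eq:overlap}
\Big\|\sum_{j\in\mathcal J}\chi_j\cdot H_j(D)f\Big\|\le C\norm{f}_{L_2(0,3/4)} .
\end{equation}
We have $g-Pg=\sum_j\chi_jR_j(D)g$. Taking $f=Q(D)g$ in \eqref{eq:overlap} gives $\norm{g-Pg}\le C\norm{g}$. If $g=y$, then $f=\Fmu^*(Qx)$ on $(0,3/4)$ by \eqref{eq:local}, and Lemma~\ref{lem:Q} gives the second bound.

\spara{Localization.} Put $\Delta_i=Q_{4\ell_i}-Q_{a_i}$. For $j\ge0$ and $i\in\ZZ$ define
\begin{equation}\label{eq:A}
A_{ij}=\mathbf 1[\,|i-j|\le2\,]\,(1-H_jQ_{a_i})-\mathbf 1[\,|i|\le j+2\,]\,H_j\Delta_i ,
\end{equation}
and for $j<0$ put $A_{ij}=\overline{A_{-i,-j}}$. We claim that if $g$ vanishes outside $I_i$, then
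\begin{equation}\label{eq:loc}
\chi_j\cdot(1-R_j)(D)g=\chi_j\cdot A_{ij}(D)g .
\end{equation}
First let $|i|\ge j+3$, so that $A_{ij}=0$. The reach of $1-R_j$ lies in $[-a_j,1/8]$, and $I_j+[-a_j,1/8]\subset(3\ell_j/16,7/8)$. This set misses $I_i$, which lies in $(0,\ell_j/8)$ or in $(7/8,1)$. So the left side vanishes too.

Now let $|i|\le j+2$, and write
\[
1-R_j=(1-H_jQ_{a_i})-H_j\Delta_i-H_j(Q-Q_{4\ell_i}).
\]
The last term is zero if $|i|\le2$. Otherwise its reach lies in $[2\ell_i-a_j,1/8]$. Adding this interval to $I_j$ gives a subset of $(2\ell_i,7/8)$, which misses $I_i$. The first term has reach in $[-a_j,a_i]$, so it contributes nothing when $|i-j|\ge3$. This proves \eqref{eq:loc}.

By Lemma~\ref{lem:trunc} and \eqref{eq:A},
\begin{equation}\label{eq:Abound}
|A_{ij}|\le Cw_{\ell_i},\qquad\text{and }A_{ij}=0\text{ if }|j|<|i|-2 .
\end{equation}
Moreover, for every bounded function $z$ on $\RR$,
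\begin{equation}\label{eq:synth}
\Big\|\sum_j\chi_j\cdot(A_{ij}z)^\vee\Big\|^2\le C\int_\RR w_{\ell_i}|z|^2\,d\xi .
\end{equation}
Indeed, the first term of \eqref{eq:A} occurs for at most five $j$, and we apply Plancherel to each. For the second term we apply \eqref{eq:overlap} to $f=(\Delta_iz)^\vee$. In both cases we use Lemma~\ref{lem:trunc} and $w_{\ell_i}^2\le w_{\ell_i}$.

\spara{The dictionary.} Define
\[
\phi_{(i,\xi)}=\ell_i^{-3/8}\,e_\xi\sum_jA_{ij}(\xi)\chi_j .
\]
Since $\norm{e_\xi\chi_j}_W\le C\ell_j^{3/8}$, the bounds \eqref{eq:Abound} give $\norm{\phi_{(i,\xi)}}_W\le Cw_{\ell_i}(\xi)$. By Lemma~\ref{lem:w},
\[
\int\norm{\phi_\beta}_W\,d\beta\le Ck\sum_i\ell_i^{3/4-1/2}\le Ck .
\]
Write $z_i=z(i,\cdot)$. Then $\Phi z=\sum_i\ell_i^{3/8}\sum_j\chi_j(A_{ij}z_i)^\vee$. By \eqref{eq:synth} and Cauchy--Schwarz over $i$, condition (ii) holds with $\sigma(i,\xi)=C\ell_i^{-1/8}w_{\ell_i}(\xi)$. Its integral is at most $Ck\sum_i\ell_i^{1/8}\le Ck$. Finally, \eqref{eq:loc} gives $\Phi m(g)=\sum_iP(\chi_ig)=Pg$.
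\end{proof}

\subsection{Random grids}

A \emph{random grid with budget $B$} is drawn as follows. Put $b_i=B\ell_i^{-3/4}$. For each $i$ with $b_i\ell_i\ge1$, draw $\nu_i\in[b_i,2b_i]$ and $\theta_i\in[0,1]$ uniformly and independently, and take the points
\[
\Gamma_i=I_i\cap\{(l+\theta_i)/\nu_i:l\in\ZZ\}.
\]
There are at most $\sum_i3B\ell_i^{1/4}\le CB$ points in all. The sampled version of $m_\beta$, for $\beta=(i,\xi)$, is
\[
\tilde m_\beta(g)=\frac{\ell_i^{-3/8}}{\nu_i}\sum_{t\in\Gamma_i}\chi_i(t)g(t)e^{-2\pi\ii\xi t}.
\]
If $b_i\ell_i<1$, we take no points in $I_i$ and set $\tilde m_\beta=0$.

\begin{lemma}[Aliasing]\label{lem:alias}
For every $\beta\in\Omega$ and every Borel function $g$ for which the right side is defined,
\[
\E|\tilde m_\beta(g)-m_\beta(g)|\le\frac2B\norm{g}_W,\qquad
\E|\tilde m_\beta(g)-m_\beta(g)|^2\le\frac2B\norm{g}^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta=(i,\xi)$, $f=\chi_ig$ and $Y=\ell_i^{3/8}\tilde m_\beta(g)$. It suffices to show that
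\begin{equation}\label{eq:alias}
\E|Y-\hat f(\xi)|^r\le\frac2{b_i}\int_\RR|\hat f|^r\qquad(r=1,2).
\end{equation}
If $b_i\ell_i<1$, then $Y=0$. Since $f$ lives on an interval of length at most $\ell_i$, we have $|\hat f(\xi)|^r\le\ell_i\int|\hat f|^r$, and \eqref{eq:alias} follows.

Otherwise fix $\nu_i$. As a periodic function of $\theta_i$, $Y$ has $p$th Fourier coefficient $\hat f(\xi+p\nu_i)$. The triangle inequality for $r=1$, and Parseval for $r=2$, give
\[
\E_{\theta_i}|Y-\hat f(\xi)|^r\le\sum_{p\ne0}|\hat f(\xi+p\nu_i)|^r .
\]
The average of the right side over $\nu_i$ is
\[
\frac1{b_i}\int_\RR|\hat f(\xi+\eta)|^r\sum_{p\ge1:\ |\eta|/(2b_i)\le p\le|\eta|/b_i}\frac1p\ d\eta .
\]
The inner sum is at most $2$, which proves \eqref{eq:alias}.
\end{proof}

\subsection{Squaring the error}

One \emph{round with budget $B$} draws three independent random grids with budget $B$. Let $G^{(c)}=\tilde m^{(c)}-m$, for $c=1,2,3$, be their error maps. Given a dictionary $\Phi$, define the \emph{loads}
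\[
X_c(\beta)=\int_\Omega|G^{(c)}_\beta(\phi_{\beta'})|\,d\beta' .
\]
For each $\beta$ we use the first grid whose load is smallest. We write $\tilde m_\beta$, $G_\beta=\tilde m_\beta-m_\beta$ and $X(\beta)$ for the quantities of that grid. This choice depends on $\Phi$ but not on the signal, and it does not affect where we sample.

The grids are finite, so $G$ is a bounded map from $W$ to bounded functions on $\Omega$. Hence $\phi'_{\beta'}=-\Phi G\phi_{\beta'}$ defines a new dictionary, and $\Phi'=-\Phi G\Phi$.

\begin{lemma}[One round]\label{lem:round}
Let $\Phi$ have mass at most $M$, and let $B\ge12M$. Then $\Phi'=-\Phi G\Phi$ has mass at most $M'$, for a random variable $M'$ with $\E M'\le3M^2/B$. Also, every fixed square integrable Borel function $d$ satisfies
\[
\E\norm{\Phi Gd}^2\le\frac{6M}B\norm{d}^2 .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:alias} and condition (i) give $\E X_c(\beta)\le2M/B$. By independence and Markov's inequality, $\Pr[X(\beta)>t]\le(2M/(Bt))^3$. Therefore
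\begin{equation}\label{eq:load}
\E X(\beta)\le\frac{2M}B,\qquad\E X(\beta)^2\le\frac{12M^2}{B^2}.
\end{equation}
Put $K(\beta,\beta')=|G_\beta(\phi_{\beta'})|$, so that $\int K(\beta,\beta')\,d\beta'=X(\beta)$. For condition (i),
\[
\int\norm{\phi'_{\beta'}}_W\,d\beta'\le\int\norm{\phi_\beta}_W\,X(\beta)\,d\beta .
\]
For condition (ii), Cauchy--Schwarz gives
\[
\norm{\Phi'z}^2\le\int\sigma(\beta)\Big(\int K(\beta,\beta')|z(\beta')|\,d\beta'\Big)^2d\beta
\le\int\sigma'(\beta')|z(\beta')|^2\,d\beta',
\]
where $\sigma'(\beta')=\int\sigma(\beta)X(\beta)K(\beta,\beta')\,d\beta$. Note that $\int\sigma'=\int\sigma X^2$. So we may take
\[
M'=\int\norm{\phi_\beta}_WX(\beta)\,d\beta+\int\sigma X^2\,d\beta .
\]
By \eqref{eq:load}, $\E M'\le2M^2/B+12M^3/B^2\le3M^2/B$.

Finally, $|G_\beta(d)|^2\le\sum_c|G_\beta^{(c)}(d)|^2$, which has mean at most $6\norm{d}^2/B$ by Lemma~\ref{lem:alias}. Integrating against $\sigma$ gives the last assertion.
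\end{proof}

\subsection{Putting it all together}

Let $M_0=Ck\ge1$ be the mass bound in Lemma~\ref{lem:dict}. Put
\[
M_r=16^{-r}M_0,\qquad B_r=10^5\cdot2^{-r}M_0,
\]
and let $N$ be the least integer with $M_N\le1/4$.

\spara{Sampling.} Draw independent rounds with budgets $B_0,\dots,B_{N-1}$, and let $\Gamma$ be the union of their grids. Then $|\Gamma|\le Ck$, and nothing in this step depends on $\mu$.

\spara{Reconstruction.} Let $v=y+n$ be the observed function. Start from the dictionary $\Phi_0$ of Lemma~\ref{lem:dict} and from $\tilde v_0=0$. For $r=0,\dots,N-1$, form $\tilde m_r$ and $G_r$ from round $r$ and the dictionary $\Phi_r$, and set
\[
\tilde v_{r+1}=\tilde v_r+\Phi_r\big[m(\tilde v_r)+\tilde m_r(v-\tilde v_r)\big],\qquad
\Phi_{r+1}=-\Phi_rG_r\Phi_r .
\]
Let $E$ be the operator $g\mapsto\Phi_Nm(g)$ on $L_2(0,1)$. If its norm is at most $1/2$, output $\tilde y=(I-E)^{-1}\tilde v_N$. Otherwise output $0$. The output is linear in $v$ and uses only the values of $v$ on $\Gamma$.

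\begin{claim}\label{clm:final}
For every square integrable Borel function $v$, with probability at least $0.998$,
\[
\norm{v-\tilde y}\le2e\,\norm{v-Pv}.
\]
\end{claim}

\begin{proof}
Define, pointwise on $(0,1)$,
\[
d_r=v-\tilde v_r-\Phi_rm(v).
\]
Thus $d_0=v-Pv$. The bracket in the update of $\tilde v_r$ equals $m(v)+G_r(v-\tilde v_r)$. Hence
\begin{equation}\label{eq:d}
d_{r+1}=d_r-\Phi_rG_r(v-\tilde v_r)+\Phi_rG_r\Phi_rm(v)=d_r-\Phi_rG_rd_r .
\end{equation}

Both $\Phi_r$ and $d_r$ are determined by the rounds before round $r$. Condition on those rounds, and suppose that $\Phi_r$ has mass at most $M_r$. We have $M_r/B_r=10^{-5}8^{-r}$. Lemma~\ref{lem:round} and Markov's inequality show that
\begin{itemize}
\item $\Phi_{r+1}$ has mass at most $M_{r+1}$, except with probability $48\cdot10^{-5}8^{-r}$;
\item $\norm{\Phi_rG_rd_r}\le2^{-r-1}\norm{d_r}$, except with probability $24\cdot10^{-5}2^{-r}$.
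\end{itemize}
These probabilities sum to less than $0.002$ over all rounds.

If no round fails, then \eqref{eq:d} gives $\norm{d_N}\le\prod_{r\ge0}(1+2^{-r-1})\norm{d_0}\le e\norm{d_0}$. Also $E$ has norm at most $\sqrt{M_N}\le1/2$. By the definition of $d_N$, we have $\tilde v_N=(I-E)v-d_N$. So $v-\tilde y=(I-E)^{-1}d_N$, and its norm is at most $2e\norm{d_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{clm:final} to $v=y+n$, and then Lemma~\ref{lem:dict}. With probability at least $0.998$,
\[
\norm{y-\tilde y}\le\norm{n}+2e\big(\norm{y-Py}+\norm{n-Pn}\big)\le C\sqrt{\lambda_{k+1}}\,\norm{x}_\mu+C\norm{n}.
\]
Squaring gives the error bound. If $n_{\mu,\epsilon/C}\le k$, then $C\lambda_{k+1}<\epsilon$, so $\tilde y$ solves Problem~\ref{prob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\Pi$ be the orthogonal projection onto $V$, with reproducing kernel $K_V$. Take $\mu$ uniform on the given frequencies, so that $\lambda_{k+1}=0$, and take $y=\Pi v$. The preceding proof gives $\tilde y$ with $\norm{v-\tilde y}\le C\norm{v-\Pi v}$, with probability at least $0.998$.

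Draw $q$ further independent points $t_l$ from $\pch$ and set
\[
\tilde f=\Pi\tilde y+\frac1q\sum_{l=1}^q\frac{(v-\tilde y)(t_l)}{\pch(t_l)}\,K_V(\cdot,t_l).
\]
Conditioned on $\tilde y$, the mean of $\tilde f$ is $\Pi v$. Theorem~\ref{thm:lev} gives $K_V(t,t)\le Ck\,\pch(t)$, so
\[
\E\norm{\tilde f-\Pi v}^2\le\frac1q\int_0^1|(v-\tilde y)(t)|^2\,\frac{K_V(t,t)}{\pch(t)}\,dt\le\frac{Ck}q\norm{v-\tilde y}^2 .
\]
Take $q=\lceil C'k/\delta\rceil$ with $C'$ large. By Markov's inequality, $\norm{\tilde f-\Pi v}^2\le\delta\norm{v-\Pi v}^2$ except with further probability $0.008$. Pythagoras' theorem finishes the proof.
\end{proof}

\section{Lower bound}\label{sec:lb}

By \cite[Theorem 18]{AKM}, an algorithm that solves Problem~\ref{prob} with probability at least $2/3$ on every input needs at least $n_{\mu,72\epsilon}/20$ queries in the worst case. This holds even if its queries are adaptive and depend on $\mu$. Together with Theorem~\ref{thm:main}, it gives the following.

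\begin{corollary}
For every $\mu$ and $\epsilon$, the optimal number of samples for Problem~\ref{prob} lies between $n_{\mu,72\epsilon}/20$ and $Cn_{\mu,\epsilon/C}$. The upper bound is attained by non-adaptive samples whose distribution depends on $\mu$ and $\epsilon$ only through the number $n_{\mu,\epsilon/C}$.
\end{corollary}

When $\smu=O(\epsilon^{-p})$ for some $p<1$, \cite[Theorem 24]{AKM} deduces a lower bound of $\Omega(\smu)$ along a sequence of accuracies tending to zero. That paper conjectures that the growth assumption is unnecessary. It is in fact needed, as the next example shows. The prior-dependent upper bounds of \cite{CP,CD} would serve equally well here.

Let $\mu$ put mass proportional to $1/(j\log^2j)$ at the frequency $j/T$, for $j\ge2$. These exponentials are orthonormal, so the eigenvalues are the masses. As $\epsilon\to0$,
\[
n_{\mu,\epsilon/C}=\Theta\Big(\frac1{\epsilon\log^2(1/\epsilon)}\Big),\qquad
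\smu\ge\frac1{2\epsilon}\sum_{\lambda_i<\epsilon}\lambda_i=\Omega\Big(\frac1{\epsilon\log(1/\epsilon)}\Big).
\]
So Theorem~\ref{thm:main} solves Problem~\ref{prob} for this prior with $o(\smu)$ samples.

\section{Conclusion and Open Problems}\label{sec:open}

On an interval, knowing the prior when choosing the sample times saves only constant factors. We have not optimized those constants, and we leave three questions open.
\begin{itemize}
\item Can the sample complexity of Theorem~\ref{thm:main} be achieved in polynomial time, using only kernel evaluations? Theorem~\ref{thm:alg} is efficient but keeps one logarithm.
\item Do $O(\smu)$ \emph{independent} Chebyshev points suffice? Our proof uses the arithmetic structure of the grids, and we have no lower bound that separates the two kinds of sampling.
\item Do the results extend to boxes in higher dimensions? The factorization in Lemma~\ref{lem:Q} is specific to one variable.
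\end{itemize}

\appendix
\section{Prior work}\label{app:prior}

\spara{Sampling that depends on the prior.} Chen and Price \cite{CP}, and Cohen and Dolbeault \cite{CD}, obtain near-best approximation in any given $k$-dimensional space from $O(k)$ random samples adapted to that space. Applied to the top eigenspace of $\Kmu$, this gives the error in Theorem~\ref{thm:main}, and with it the prior-dependent $O(\smu)$ bound conjectured in \cite{AKM}. Krieg \cite{Kri} had earlier obtained the optimal order of convergence for regularly decaying eigenvalues, by repeatedly estimating residuals. What is new in Theorem~\ref{thm:main} is that one distribution serves all priors.

\spara{Sparse functions.} The known bounds on $|f(t)|^2/\norm{f}^2$ for $k$-sparse $f$ on $[0,1]$ were $O(k/\min(t,1-t))$ and $O(k^2)$ \cite{BE,Erd,CP}. Their minimum integrates to order $k\log k$, and they underlie the sampling density in the recent work of Cai, Chen, Shao and Wang \cite{CCSW}. That work treats unknown frequencies, up to polylogarithmic factors, which is a problem we do not address. Erd\'elyi, Musco and Musco \cite{EMM} give related bounds for Gaussian and Laplace weights. Zhang \cite{Zha} proved that sparse signals obey a Chebyshev-type growth bound outside the interval, and Theorem~\ref{thm:lev} can be seen as its counterpart inside. The averaging over shifts in Lemma~\ref{lem:F} is in the spirit of \cite{BE}. Lemma~\ref{lem:Q} is the classical Fej\'er--Riesz--Akhiezer factorization, applied to $F^2$.

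\spara{Fourier hashing.} The closest predecessor of Theorem~\ref{thm:main} is due to Kapralov \cite{Kap}. For a discrete signal of length a power of two, with polynomially bounded signal-to-noise ratio, he estimates $k$ given Fourier coefficients from $O(k/\delta)$ samples chosen obliviously. His algorithm is also fast. His frequencies are orthogonal and his domain has no boundary, whereas we allow clustered real frequencies and general priors on an interval. We take from that work the idea of measuring leakage in an $\ell_1$ norm.

Hashing frequencies by random dilation is standard in sparse Fourier transforms \cite{HIKP}. The use of Poisson summation on a random lattice, as in Lemma~\ref{lem:alias}, appears in Nazarov's work \cite{Naz}. Geometrically shrinking rounds come from sparse recovery \cite{GLPS,Pri}. The update $\Phi\mapsto-\Phi G\Phi$ is a randomized analogue of the Newton--Schulz iteration.

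\begin{thebibliography}{CCSW26}

\bibitem[AKM+19]{AKM}
H.~Avron, M.~Kapralov, C.~Musco, C.~Musco, A.~Velingker, and A.~Zandieh.
A universal sampling method for reconstructing signals with simple Fourier transforms.
In \emph{STOC}, 2019. Theorem numbers refer to arXiv:1812.08723.

\bibitem[BE06]{BE}
P.~Borwein and T.~Erd\'elyi.
Nikolskii-type inequalities for shift invariant function spaces.
\emph{Proc. Amer. Math. Soc.}, 134, 2006.

\bibitem[CCSW26]{CCSW}
D.~Cai, X.~Chen, X.~Shao, and Y.~Wang.
Learning Fourier-sparse signals and multiband signals.
arXiv:2609.02977, 2026.

\bibitem[CD22]{CD}
A.~Cohen and M.~Dolbeault.
Optimal pointwise sampling for $L^2$ approximation.
\emph{J. Complexity}, 68:101602, 2022.

\bibitem[CP19]{CP}
X.~Chen and E.~Price.
Active regression via linear-sample sparsification.
In \emph{COLT}, 2019.

\bibitem[EMM20]{EMM}
T.~Erd\'elyi, C.~Musco, and C.~Musco.
Fourier sparse leverage scores and approximate kernel learning.
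In \emph{NeurIPS}, 2020.

\bibitem[Erd17]{Erd}
T.~Erd\'elyi.
Inequalities for exponential sums.
\emph{Sbornik: Mathematics}, 208(3):433--464, 2017.

\bibitem[Gar07]{Gar}
J.~B. Garnett.
\emph{Bounded Analytic Functions}. Springer, revised first edition, 2007.

\bibitem[GLPS10]{GLPS}
A.~Gilbert, Y.~Li, E.~Porat, and M.~Strauss.
Approximate sparse recovery: optimizing time and measurements.
In \emph{STOC}, 2010.

\bibitem[HIKP12]{HIKP}
H.~Hassanieh, P.~Indyk, D.~Katabi, and E.~Price.
Nearly optimal sparse Fourier transform.
In \emph{STOC}, 2012.

\bibitem[Kap17]{Kap}
M.~Kapralov.
Sample efficient estimation and recovery in sparse FFT via isolation on average.
In \emph{FOCS}, 2017. arXiv:1708.04544.

\bibitem[Kri19]{Kri}
D.~Krieg.
Optimal Monte Carlo methods for $L^2$-approximation.
\emph{Constr. Approx.}, 49:385--403, 2019.

\bibitem[Naz93]{Naz}
F.~L. Nazarov.
Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type.
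\emph{Algebra i Analiz}, 5(4):3--66, 1993.

\bibitem[Nev86]{Nev}
P.~Nevai.
G\'eza Freud, orthogonal polynomials and Christoffel functions. A case study.
\emph{J. Approx. Theory}, 48:3--167, 1986.

\bibitem[Pri11]{Pri}
E.~Price.
Efficient sketches for the set query problem.
In \emph{SODA}, 2011.

\bibitem[Zha26]{Zha}
R.~Zhang.
Optimal extrapolation bounds for sparse Fourier sums.
arXiv:2607.10501, 2026.

\end{thebibliography}

\end{document}
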